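\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\widetilde{H}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fixed point free actions of finite linear groups]{Fixed point free actions of finite linear groups on contractible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finite subgroup of $\GL_n(k)$ or $\PGL_n(k)$ acts without a fixed point on a finite contractible complex, then it has such an action in dimension at most $n+5$. It follows that, for a finite simple group of Lie type, the least dimension of such an action has the order of magnitude of the rank, whatever the field. For $\PSL_n(q)$ it lies between $n-1$ and $n+5$.
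\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $G$ be a finite group. A \emph{$G$-complex} is a $G$-CW complex, so an element that stabilizes a cell fixes it pointwise. We write $X^H$ for the fixed set of a subgroup $H$, and we call $X$ \emph{fixed point free} if $X^G$ is empty. Define
\[
d(G)=\min\{\dim X : X \text{ is a finite, contractible, fixed point free $G$-complex}\},
\]
with $d(G)=\infty$ if there is no such complex. Simplicial complexes would give the same number \cite[Proposition~5.1]{LP}.

Oliver \cite{O1} proved that $d(G)=\infty$ if and only if there is a series $P\trianglelefteq H\trianglelefteq G$ in which $P$ and $G/H$ have prime power order and $H/P$ is cyclic. In particular, $d(G)$ is finite for every non-solvable group. Our concern is with the size of $d(G)$. We show that for a linear group it is controlled by the degree alone.

\begin{thm}\label{t:main}
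Let $k$ be a field, let $G$ be a finite subgroup of $\GL_n(k)$ or $\PGL_n(k)$, and let $A$ be a finite acyclic $G$-complex. Then there is a finite contractible $G$-complex $X$ of dimension at most $n+5$ such that every point stabilizer of $X$ fixes a point of $A$. In particular, if $d(G)$ is finite, then $d(G)\le n+5$.
\end{thm}

Combining this with a lower bound of a known kind, we obtain the order of magnitude of $d(G)$ for all simple groups of Lie type. Here \emph{rank} means twisted Lie rank.

\begin{cor}\label{c:lie}
If $G$ is a finite simple group of Lie type of rank $r$, then
\[
r-1\le d(G)\le 32r .
\]
If $G$ is classical, then $d(G)\le 2r+7$. If $G=\PSL_n(q)$, then $n-1\le d(G)\le n+5$.
\end{cor}

Thus $d(G)$ is bounded on a family of simple groups of Lie type exactly when the rank is bounded. The last assertion shows that, in every positive characteristic, Theorem~\ref{t:main} can be improved only in its additive constant.

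The construction also gives a bound that does not refer to a representation.

\begin{cor}\label{c:sect}
If $d(G)$ is finite and every elementary abelian section of $G$ has rank at most $s$, then $d(G)\le s+5$.
\end{cor}

Behind Theorem~\ref{t:main} lies a vanishing theorem for posets of subgroups. Let $\ell$ be a prime, let $K\le G$, and let $H$ be an $\ell$-subgroup of $K$. Write $\cS(K,H)$ for the poset of $\ell$-subgroups of $K$ that properly contain $H$; the prime will be clear from the context. Let $h(G)$ be the least integer $h\geq 0$ such that
\[
\rH_j(\cS(K,H);\F_\ell)=0\quad\text{for all $j>h$ and all choices of $\ell$, $K$ and $H$.}
\]

\begin{thm}\label{t:poset}
If $G$ is a finite subgroup of $\GL_n(k)$ or $\PGL_n(k)$, then $h(G)\le n-1$.
\end{thm}

\subsection{Earlier work, and what remains open}\label{s:context}
The first fixed point free action of a finite group on a disc was found by Floyd and Richardson \cite{FR}, for $A_5$. Since Oliver's theorem, work on the dimension has concentrated on dimension $2$. Following Segev \cite{Segev} and Aschbacher and Segev \cite{AS}, Oliver and Segev \cite{OS} showed that the non-abelian simple groups with a fixed point free action on an acyclic $2$-complex are
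\begin{equation}\label{e:OS}
\PSL_2(2^f),\qquad \PSL_2(q)\text{ with } q\equiv\pm3 \!\!\pmod 8,\qquad {}^2B_2(2^f).
\end{equation}
Piterman and Sadofschi Costa \cite{PSC} then proved the conjecture of Casacuberta and Dicks, which says that $d(G)\ge 3$ for every finite group.

In higher dimensions, lower bounds come from the fixed sets of root subgroups, an approach that goes back to \cite{Segev}. Leary \cite{Leary} showed in this way that $\SL_n(p)$ fixes a point of every contractible complex of dimension less than $n-1$. He also drew attention to the least dimension of a fixed point free action as an invariant of the group; his complexes need not be finite. The lower bounds in Corollary~\ref{c:lie} are proved by his argument, and our contribution is the upper bound.

The general upper bounds that we know of come from Oliver's construction, in which the dimension may rise at each step of a chain of subgroups. They depend on the length of the longest such chain; see Winges \cite{Winges}. For $\PSL_n(p^f)$ that length is at least $\binom n2 f$. We know of no published bound independent of $q$, even for the groups $\PSL_2(q)$ that do not appear in \eqref{e:OS}.

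We do not determine $d(G)$ exactly. For the unitary, symplectic and orthogonal groups, the two bounds in Corollary~\ref{c:lie} differ by a factor of about $2$. Example~\ref{ex:sp} shows that the larger value is correct for $\PSp_{2r}(7)$, up to an additive constant, if the stabilizers are required to be solvable.

\subsection{The method and the plan of the paper}
We follow Oliver's scheme of attaching cells one conjugacy class of subgroups at a time, with three changes. First, all stabilizers that are not of prime power order are confined to a graph. Second, the dimension needed at each step is measured by the homology of the posets $\cS(K,H)$, so that it does not accumulate along chains. Third, the final obstruction in $K_0(\Z G)$ is removed by taking the join with the graph. This costs a bounded number of dimensions, whereas joining the complex with itself would double the dimension.

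Section~\ref{s:prelim} collects standard facts. We prove Theorem~\ref{t:poset} in \S\ref{s:poset}, and Theorem~\ref{t:main} and Corollary~\ref{c:sect} in \S\ref{s:main}. Corollary~\ref{c:lie} is proved in \S\ref{s:lie}, and \S\ref{s:ex} contains two examples. None of the proofs uses the classification of finite simple groups, apart from one appeal to \eqref{e:OS} for the single group $F_4(2)$.

\section{Subgroup posets and acyclic complexes}\label{s:prelim}

For a finite group $W$, let $\cS_\ell(W)$ be the poset of non-trivial $\ell$-subgroups of $W$. The \emph{$\ell$-rank} of $W$ is the largest rank of an elementary abelian $\ell$-subgroup. We identify a poset with its order complex. The empty complex has non-zero reduced homology in degree $-1$ only.

\begin{lem}[Quillen \cite{Quillen}]\label{l:quillen}
Let $W$ and $K$ be finite groups.
\begin{enumerate}
\item[(i)] If $H$ is an $\ell$-subgroup of $K$, then $\cS(K,H)\simeq \cS_\ell(N_K(H)/H)$.
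\item[(ii)] If $O_\ell(W)\ne1$, then $\cS_\ell(W)$ is contractible.
\item[(iii)] If $W$ has $\ell$-rank $s$, then $\cS_\ell(W)$ is homotopy equivalent to a complex of dimension $s-1$.
\end{enumerate}
\end{lem}

A complex is \emph{$\F_\ell$-acyclic} if its reduced homology over $\F_\ell$ vanishes; in particular it is then non-empty. We use two classical theorems. \emph{Smith's theorem} says that the fixed set of an $\ell$-group acting on a finite $\F_\ell$-acyclic complex is $\F_\ell$-acyclic \cite[Chapter~III]{Bredon}. The \emph{nerve theorem} says that if a complex is covered by finitely many subcomplexes, all of whose non-empty intersections are $\F_\ell$-acyclic, then it has the $\F_\ell$-homology of the nerve of the cover \cite[\S VII.4]{Brown}.

The next lemma is also standard (compare \cite{O1}).

\begin{lem}\label{l:proj}
Let $F$ be a finite $W$-complex such that $F^Q$ is $\F_\ell$-acyclic for every non-trivial $\ell$-subgroup $Q$ of $W$. If $\rH_*(F;\F_\ell)$ is concentrated in one degree, then it is a projective $\F_\ell W$-module.
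\end{lem}

\begin{proof}
Call the module $M$. It suffices to prove that $M$ is projective for a Sylow $\ell$-subgroup $S$, and we may assume that $S\neq 1$. The union $\Sigma$ of the sets $F^Q$ with $1\ne Q\le S$ is $\F_\ell$-acyclic, by the nerve theorem. Hence $C_*(F,\Sigma;\F_\ell)$ is a bounded complex of free $\F_\ell S$-modules whose only homology is $M$. In the degree of $M$, both the cycles and the boundaries have finite projective dimension. Since $\F_\ell S$ is self-injective, both are projective and injective. So $M$ is a direct summand of the module of cycles.
\end{proof}

Finally, we recall how cells are attached. Let $X$ be a finite $G$-complex and let $H\le G$. A map $S^{j-1}\to X^H$ extends to a $G$-map $G/H\times S^{j-1}\to X$, along which we may attach $G/H\times D^j$. We call this attaching cells \emph{of type $H$}. It adds a free $N_G(H)/H$-orbit of $j$-cells to $X^H$, and it does not change $X^Q$ unless $Q$ is conjugate to a subgroup of $H$. A non-empty $X^H$ can be made $(j-1)$-connected by attaching finitely many cells of type $H$ and of dimension at most $j$. Indeed, at each stage the first non-trivial homotopy group is finitely generated.

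\section{Proof of Theorem~\ref{t:poset}}\label{s:poset}

We may assume that $k$ is algebraically closed. Let $V=k^n$. The characteristic of $k$ and the other primes need different arguments.

\subsection{The defining characteristic}
Here chains of $p$-subgroups can be arbitrarily long. However, only the radical subgroups contribute to homology, as Bouc observed \cite{Bouc}, and each step through such a subgroup lengthens a composition series of $V$.

\begin{lem}\label{l:defining}
Suppose that $k$ has characteristic $p>0$. Let $N$ be a finite subgroup of $\GL(V)$, and let $c$ be the composition length of the $kN$-module $V$. Then $\rH_j(\cS_p(N/O_p(N));\F_p)=0$ for all $j\ge n-c$.
\end{lem}

\begin{proof}
We use induction on $n-c$. Recall that $O_p(N)$ is the set of elements of $N$ that act trivially on every composition factor of $V$. Identify the poset in question with $\cS=\cS(N,O_p(N))$. We claim that, for every $R\in\cS$,
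\begin{equation}\label{e:link}
\rH_i(\cS(N,R);\F_p)=0\quad\text{for all } i\ge n-c-1 .
\end{equation}

Put $N_1=N_N(R)$, so that $\cS(N,R)\simeq\cS_p(N_1/R)$. If $R\ne O_p(N_1)$, then this poset is contractible. Suppose instead that $R=O_p(N_1)$, and let $c_1\geq c$ be the composition length of $V$ for $N_1$. If $c_1=c$, then a composition series for $N$ is also one for $N_1$. The group $R$ then acts trivially on its factors, so $R\le O_p(N)$, a contradiction. Hence $c_1>c$, and \eqref{e:link} follows from the inductive hypothesis.

Now build $\cS$ from the empty poset by adding its members in order of non-increasing size. Adding $R$ attaches a cone on $\cS(N,R)$. The relative homology of this step in degree $j$ is $\rH_{j-1}(\cS(N,R);\F_p)$, which vanishes for $j\ge n-c$ by \eqref{e:link}. The lemma follows.
\end{proof}

\subsection{The other primes}
In this subsection $\ell$ is a prime different from the characteristic of $k$. A linear $2$-group of degree $n$ can require $3n/2$ generators (see \cite{Isaacs}), so a bound on the ranks of all sections would be too weak. We shall see that the loss disappears when the largest normal $\ell$-subgroup is factored out.

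\begin{lem}\label{l:pgl}
An elementary abelian $\ell$-subgroup $E$ of $\PGL_m(k)$ has rank at most $m$.
\end{lem}

\begin{proof}
Commutators of lifts to $\SL_m(k)$ define an alternating form on $E$, with values in the $\ell$-th roots of unity. Let its radical $E_0$ have rank $\rho$, so that $E$ has rank $\rho+2\delta$ for some $\delta\geq 0$. The preimage of $E_0$ is diagonalizable and is central in the preimage of $E$. It has at least $\rho+1$ weight spaces. On each of them $E/E_0$ acts projectively with a non-degenerate commutator form, so each has dimension divisible by $\ell^\delta$. Thus $m\ge \ell^\delta(\rho+1)\ge\rho+2\delta$.
\end{proof}

\begin{lem}\label{l:cross}
If $N$ is a finite subgroup of $\GL(V)$, then $N/O_\ell(N)$ has $\ell$-rank at most $n$.
\end{lem}

\begin{proof}
Put $H=O_\ell(N)$, and let $E/H$ be an elementary abelian $\ell$-subgroup of $N/H$ of rank $s$. We prove that $s\le n$ by induction on $n$.

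\medskip
\noindent\textbf{Case 1.} \emph{$N$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$ into non-zero subspaces, with $t\ge2$.}

Let $N_0$ be the kernel of the action on the summands, let $N_i$ be the group induced by $N_0$ on $V_i$, and put $\overline N_i=N_i/O_\ell(N_i)$. The kernel of the map $N_0\to\prod_i\overline N_i$ is a normal $\ell$-subgroup of $N$ that contains $H\cap N_0$. It therefore equals $H\cap N_0$.

Put $E_0=E\cap N_0$. If $x\in E_0$ and $g\in E$, then $[x,g]\in H\cap N_0$, so $x$ and $x^g$ have the same image in $\prod_i \overline N_i$. Hence, if $x$ has trivial image in $\overline N_i$, then it has trivial image in $\overline N_j$ for every $j$ in the $E$-orbit of $i$. Let the orbits of $E$ on the summands have lengths $t_1,\dots,t_u$, and let $b_1,\dots,b_u$ be the dimensions of the summands in these orbits. We have shown that $E_0H/H$ embeds in the product of one group $\overline N_i$ from each orbit. By induction, its rank is at most $b_1+\dots+b_u$.

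A permutation group on $t$ points with $u$ orbits is generated by at most $t-u$ elements. (If the group is non-trivial, take the stabilizer of a point that is not fixed, and suppose that it has $u'$ orbits. Adding at most $u'-u$ elements merges these into the original orbits, and so generates the whole group. Now use induction.) Applying this to $E/E_0$ gives
\[
s\le\sum_{i=1}^u (b_i+t_i-1)\le\sum_{i=1}^u b_it_i=n .
\]

\medskip
\noindent\textbf{Case 2.} \emph{There is no such decomposition.}

Since $N$ permutes the weight spaces of any abelian normal $\ell$-subgroup, every characteristic abelian subgroup of $H$ consists of scalars. If $H$ had class $c\ge3$, then the term $\gamma_{c-1}(H)$ of its lower central series would be abelian and non-central. So $H$ has class at most $2$, and $H'$ is cyclic, say of order $\ell^e$. If $e\ge2$, then the $\ell^{e-1}$-th powers generate a characteristic subgroup that is abelian and non-central. Hence $|H'|\le\ell$.

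It follows that $H/Z(H)$ is elementary abelian, of order $\ell^{2\gamma}$ say, and that commutation gives it a non-degenerate alternating form. As $Z(H)$ consists of scalars, we have $V=M\otimes M'$, where $H$ acts irreducibly on $M$ and trivially on $M'$, and $\dim M=\ell^\gamma$. Put $a=\ell^\gamma$ and $m=\dim M'$, so that $n=am$. The group $N$ normalizes $\mathrm{End}(M)\otimes 1$ and preserves the form. We therefore obtain a homomorphism
\[
\theta:N\to\Sp_{2\gamma}(\ell)\times\PGL(M')
\]
whose kernel contains $H$.

Let $g\in E\cap\ker\theta$. The map $x\mapsto[x,g]$ is a homomorphism from $H/Z(H)$ to $Z(H)$. By non-degeneracy, it is the map $x\mapsto [x,y]$ for some $y\in H$. Then $gy^{-1}$ centralizes $H$ and has trivial image in $\PGL(M')$, so it is a scalar. It is also an $\ell$-element of $N$, so it lies in $H$. Thus $\theta$ embeds $E/H$ in $\Sp_{2\gamma}(\ell)\times\PGL(M')$.

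A Sylow $\ell$-subgroup of $\Sp_{2\gamma}(\ell)$ has order $\ell^{\gamma^2}$. We have $\gamma^2\le\ell^\gamma$ unless $(\ell,\gamma)=(2,3)$, and in that case the Sylow subgroup is non-abelian of order $2^9$. So $\Sp_{2\gamma}(\ell)$ always has $\ell$-rank at most $a$. By Lemma~\ref{l:pgl}, we get $s\le m$ if $a=1$, and $s\le a$ if $m=1$. In the remaining case $s\le a+m\le am$.
\end{proof}

\subsection{Completion of the proof}
Write $G=\widehat G/Z_0$, where $\widehat G$ is a finite subgroup of $\GL(V)$ and $Z_0$ is a group of scalars. In the projective case we take $\widehat G$ to be the preimage of $G$ in $\SL(V)$.

Let $H$ be an $\ell$-subgroup of $K\le G$, and put $W=N_K(H)/H$. By Lemma~\ref{l:quillen}(i), we must show that $\rH_j(\cS_\ell(W);\F_\ell)=0$ for $j\ge n$. By Lemma~\ref{l:quillen}(ii), we may assume that $O_\ell(W)=1$.

Let $N$ be the preimage of $N_K(H)$ in $\widehat G$. The preimage of $H$ is $H_1\times Z_1$, where $H_1$ is an $\ell$-group and $Z_1$ is the $\ell'$-part of $Z_0$. Since $O_\ell(W)=1$, we have $H_1=O_\ell(N)$. Thus $W$ is the quotient of $N/O_\ell(N)$ by a central $\ell'$-subgroup, and $\cS_\ell(W)\cong\cS_\ell(N/O_\ell(N))$. If $\ell$ is the characteristic of $k$, then Lemma~\ref{l:defining} applies. Otherwise Lemmas~\ref{l:cross} and~\ref{l:quillen}(iii) apply. This proves Theorem~\ref{t:poset}. \qed

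\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We prove the following statement about an arbitrary finite group.

\begin{prop}\label{p:reduce}
Let $A$ be a finite acyclic $G$-complex. Then there is a finite contractible $G$-complex of dimension at most $h(G)+6$ in which every point stabilizer fixes a point of $A$.
\end{prop}

Theorem~\ref{t:main} is immediate from this and Theorem~\ref{t:poset}. So is Corollary~\ref{c:sect}, since under its hypothesis Lemma~\ref{l:quillen} gives $h(G)\le s-1$.

For the rest of this section, put $h=h(G)$ and $D=h+3$.

\subsection{A graph with the Euler characteristics of $A$}
For each orbit $G/K\times D^i$ of cells of $A$, take a copy of $G/K$ if $i$ is even, and a copy of $G/K\times(S^1\vee S^1)$ if $i$ is odd. Let $Y$ be the disjoint union of these. It is a finite $G$-complex of dimension at most $1$, with the same stabilizers as $A$. Since $S^1\vee S^1$ has Euler characteristic $-1$, the alternating sum of the orbits of cells is the same for $Y$ and for $A$. In particular,
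\begin{equation}\label{e:euler}
\chi(Y^L)=\chi(A^L)\quad\text{for every } L\le G .
\end{equation}

Suppose that $H$ is a normal $\ell$-subgroup of $L$ and that $L/H$ is cyclic. By Smith's theorem the finite complex $A^H$ is $\F_\ell$-acyclic, and hence rationally acyclic. The Lefschetz formula for a generator of $L/H$ now gives $\chi(A^L)=1$. Thus
\begin{equation}\label{e:one}
\chi(Y^L)=1\quad\text{whenever $L$ is an extension of an $\ell$-group by a cyclic group.}
\end{equation}

\subsection{Subgroups of prime power order}
The aim of this step is the following lemma.

\begin{lem}\label{l:singular}
There is a finite $G$-complex $X\supseteq Y$ of dimension at most $D$ such that
\begin{enumerate}
\item[(a)] every cell outside $Y$ has a stabilizer of prime power order;
\item[(b)] for every prime $\ell$ and every non-trivial $\ell$-subgroup $Q$, the set $X^Q$ is $\F_\ell$-acyclic.
\end{enumerate}
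\end{lem}

We start with $X=Y$ and treat the conjugacy classes of non-trivial subgroups of prime power order one at a time, in order of non-increasing size. When treating $H$ we attach only cells of type $H$, so the fixed sets of the subgroups already treated do not change.

Suppose, then, that $H$ is the next subgroup to be treated and that it is an $\ell$-group. Put $F=X^H$ and $\cS=\cS(G,H)$. Note that $F$ is non-empty by \eqref{e:one}, and that $X^Q$ is $\F_\ell$-acyclic for every $Q\in\cS$. Until the end of this subsection, homology has coefficients in $\F_\ell$.

The complex $F$ may already have dimension $D$. The next lemma is what prevents the dimension from rising.

\begin{lem}\label{l:vanish}
We have $H_j(F)=0$ for all $j\ge D$.
\end{lem}

\begin{proof}
Let $B=\bigcup_{Q\in\cS}X^Q$. Consider a cell $e$ of $F$ outside $Y$. Its stabilizer $G_e$ has prime power order and contains $H\neq 1$, and no cells of type $H$ have yet been attached. So $G_e\in\cS$. It follows that $F=Y^H\cup B$, and hence that $H_*(F,Y^H)\cong H_*(B,B\cap Y)$.

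Let $T$ be the subcomplex of $B\times\cS$ made up of the cells $e\times\sigma$ such that every member of the chain $\sigma$ fixes $e$. Let $T_0$ be the part of $T$ that lies over $B\cap Y$. We compute with the two projections of $T$, in each case filtering by the skeleta of the target.

The fibre over a simplex $\sigma$ of $\cS$ is $X^Q$, where $Q$ is the largest member of $\sigma$. This is $\F_\ell$-acyclic. Therefore $H_*(T)\cong H_*(\cS)$, and so $H_j(T)=0$ for $j>h$.

The fibre over a cell $e$ of $B$ is $\cS(G_e,H)$. If $e$ lies outside $Y$, then this poset has the greatest element $G_e$ and is contractible. Therefore $H_*(T,T_0)\cong H_*(B,B\cap Y)$. If $e$ lies in $Y$, then $\dim e\le1$ and the fibre has no homology above degree $h$. Therefore $H_j(T_0)=0$ for $j>h+1$.

The exact sequence of the pair $(T,T_0)$ now shows that $H_j(F,Y^H)=0$ for $j>h+2$. Since $\dim Y^H\le 1$, the lemma follows.
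\end{proof}

Attach finitely many cells of type $H$ and of dimension at most $D-1$, so that the new fixed set $F'$ of $H$ is $(D-2)$-connected. Since $H_j(F',F)=0$ for $j\geq D$, Lemma~\ref{l:vanish} shows that the reduced homology of $F'$ is concentrated in degree $D-1$. Put $M=H_{D-1}(F')$ and $W=N_G(H)/H$.

\begin{lem}\label{l:free}
The $\F_\ell W$-module $M$ is free.
\end{lem}

\begin{proof}
By Lemma~\ref{l:proj}, $M$ is projective. Let $\varphi$ be its Brauer character, and let $w\in W$ be a non-identity element of order prime to $\ell$. Write $\langle w\rangle=L/H$. Then $L$ does not have prime power order, so the fixed set of $w$ in $F'$ is $Y^L$. The chain groups of $F'$ are permutation modules. Evaluating the alternating sum of their Brauer characters at $w$, and using \eqref{e:one}, we get
\[
1+(-1)^{D-1}\varphi(w)=\chi(Y^L)=1 .
\]
So $\varphi(w)=0$. The orthogonality relations now give $\dim\mathrm{Hom}_W(M,\F_\ell)=\dim M/|W|$, and this number is therefore an integer. Hence $M$ has the Brauer character of a free module. Projective modules are determined by their Brauer characters \cite[Chapters~16 and~18]{Serre}, so $M$ is free.
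\end{proof}

As $D\ge3$, the Hurewicz theorem shows that every element of $M$ is represented by a map $S^{D-1}\to F'$. Attach $D$-cells of type $H$ along maps that represent a basis of $M$. The fixed set of $H$ becomes $\F_\ell$-acyclic, and the whole complex still has dimension at most $D$. This completes the inductive step, and with it the proof of Lemma~\ref{l:singular}.

\subsection{Free cells}
From now on homology has integer coefficients unless stated otherwise. Take $X$ as in Lemma~\ref{l:singular}, and attach finitely many free cells of dimension at most $D$ to make it $(D-1)$-connected. We continue to call the result $X$. Its only reduced homology group is $P=H_D(X)$, which is free abelian of finite rank.

For each prime $\ell$, Lemma~\ref{l:proj} shows that $P/\ell P=H_D(X;\F_\ell)$ is a projective $\F_\ell G$-module. It follows that $P$ is a projective $\Z G$-module \cite[\S VI.8]{Brown}. The module $P$ need not be stably free, and it remains to deal with this.

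\subsection{The join with the graph}
Consider the join $X*Y$, with the diagonal action. It is a finite $G$-complex of dimension at most $D+2$. It is simply connected, and by the K\"unneth formula its only reduced homology groups are
\[
P_0=P\otimes\rH_0(Y)\ \text{ in degree } D+1,\qquad P_1=P\otimes H_1(Y)\ \text{ in degree } D+2 .
\]
The tensor product of $P$ with any $\Z G$-lattice is projective, so $P_0$ and $P_1$ are projective.

\begin{lem}\label{l:class}
We have $[P_0]=[P_1]$ in $K_0(\Z G)$.
\end{lem}

\begin{proof}
The homology groups of $Y$ are free abelian, so
\[
[P]+[P_0]-[P_1]=\sum_i(-1)^i[P\otimes C_i(Y)]=\sum_i(-1)^i[P\otimes C_i(A)] .
\]
The second equality holds because an orbit $G/K\times D^i$ of cells of $A$ contributes $(-1)^i[P\otimes\Z[G/K]]$ to both sides. Since $A$ is acyclic, $P\otimes C_*(A)$ is a finite projective resolution of $P$. So the last sum is $[P]$.
\end{proof}

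Choose a finitely generated free $\Z G$-module $\Phi$ and a surjection $\Phi\to P_0$, with kernel $R$. By the Hurewicz theorem we can realize this surjection by attaching free $(D+2)$-cells to $X*Y$. The resulting complex is $(D+1)$-connected and has dimension at most $D+2$. Its homology in degree $D+2$ is $P_1\oplus R$. By Lemma~\ref{l:class} this module has class $[\Phi]$, so it is stably free.

Attach further free $(D+2)$-cells along constant maps until this homology group is free. Then attach free $(D+3)$-cells along a basis. We obtain a finite contractible $G$-complex of dimension at most $D+3=h+6$.

Every stabilizer in this complex is contained in a stabilizer of $Y$ or has prime power order. In the first case it fixes a point of $A$ by the construction of $Y$, and in the second case by Smith's theorem. This proves Proposition~\ref{p:reduce}. \qed

\section{Simple groups: proof of Corollary~\ref{c:lie}}\label{s:lie}

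Let $G$ be a simple group of Lie type of rank $r$ in characteristic $p$. By Oliver's theorem, $d(G)$ is finite.

If $G$ is classical, then its natural module has dimension at most $2r+2$, so Theorem~\ref{t:main} gives $d(G)\le2r+7$. For $\PSL_n(q)$ it gives $d(G)\le n+5$. The exceptional groups have faithful projective representations of the following degrees $n$ (see \cite[\S5.4]{KL}).
\[
\begin{array}{c|cccccccccc}
G&{}^2B_2&{}^2G_2&G_2&{}^3D_4&{}^2F_4&F_4&{}^2E_6&E_6&E_7&E_8\\ \hline
r&1&1&2&2&2&4&4&6&7&8\\
n&4&7&7&8&26&26&27&27&56&248
\end{array}
\]
In each case $n+5\le32r$. This establishes the upper bounds.

For the lower bounds we use the argument of \cite{Leary}, in the following form.

\begin{lem}\label{l:lower}
Let $X$ be a finite contractible $G$-complex, and let $\mathcal Q$ be a family of $\ell$-subgroups of $G$. Suppose that each non-empty subfamily either generates an $\ell$-group or has no common fixed point in $X$. Let $\mathcal N$ be the simplicial complex of subfamilies that generate $\ell$-groups. If $\rH_{j-1}(\mathcal N;\F_\ell)\ne0$, then $\dim X\ge j$.
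\end{lem}

\begin{proof}
By Smith's theorem and the nerve theorem, $B=\bigcup_{Q\in\mathcal Q}X^Q$ has the $\F_\ell$-homology of $\mathcal N$. Since $X$ is contractible, $H_j(X,B;\F_\ell)\ne0$.
\end{proof}

We show that $d(G)\ge r$ unless $G$ is $\Sp_{2r}(2)$ or $F_4(2)$, and that $d(G)\geq r-1$ for these groups. A finite group acting on a tree fixes a point, so $d(G)\ge2$ and we may assume that $r\ge3$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of the twisted root system, and let $\alpha_0$ be the negative of the highest root. Write $U_\alpha$ for the root subgroups, and $U$ for the Sylow $p$-subgroup generated by the positive ones. We need two published facts.
\begin{enumerate}
\item[(1)] For $r\ge3$, the group $U$ is generated by $U_{\alpha_1},\dots,U_{\alpha_r}$, unless $G$ is $\Sp_{2r}(2)$ or $F_4(2)$ \cite[Lemma~7]{Howlett}.
\item[(2)] A proper subgroup of $G$ that contains $U$ lies in a proper parabolic subgroup (Tits' lemma, \cite[(1.6)]{Seitz}).
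\end{enumerate}
The highest root involves every simple root, so $U_{\alpha_0}$ lies in no proper parabolic subgroup containing $U$. By (2), we have $G=\langle U,U_{\alpha_0}\rangle$.

Any $r$ of the roots $\alpha_0,\dots,\alpha_r$ are linearly independent, and so lie in a common positive system. The corresponding root subgroups therefore generate a $p$-group. Apart from the exceptions in (1), all $r+1$ of these subgroups generate $G$. So Lemma~\ref{l:lower} applies to $\{U_{\alpha_0},\dots,U_{\alpha_r}\}$ and any finite contractible fixed point free $G$-complex, with $\mathcal N$ the boundary of an $r$-simplex. Hence $d(G)\ge r$. In particular $d(\PSL_n(q))\ge n-1$.

Next let $G=\Sp_{2r}(2)$, with $\alpha_i=e_i-e_{i+1}$ for $i<r$ and $\alpha_r=2e_r$. Let $Q$ be generated by the root subgroups for the four positive roots in the span of $\alpha_{r-1}$ and $\alpha_r$. Consider the family
\[
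\{U_{\alpha_0},U_{\alpha_1},\dots,U_{\alpha_{r-2}},Q\}.
\]
As before, each proper subfamily generates a $2$-group. Taking commutators in the group generated by the members other than $U_{\alpha_0}$, we obtain first every $U_{e_i-e_j}$ with $i<j$. Starting from $U_{e_{r-1}+e_r}$ we then obtain every $U_{e_i+e_j}$, and starting from $U_{2e_r}$ we obtain every $U_{2e_i}$. So this group is $U$, and the whole family generates $G$. Lemma~\ref{l:lower} gives $d(G)\ge r-1$.

Finally, $F_4(2)$ does not appear in \eqref{e:OS}, so $d(F_4(2))\ge3=r-1$. This completes the proof of Corollary~\ref{c:lie}. \qed

\section{Two examples}\label{s:ex}

The first example shows that, for groups that are not simple, the degree gives no lower bound to go with Theorem~\ref{t:main}.

\begin{example}
Let $G=A_5\times\PSL_m(2)$. The least degree of a faithful projective representation of $G$ tends to infinity with $m$. On the other hand, $G$ maps onto $A_5\cong \PGL_2(4)$, so $d(G)\le d(A_5)\le7$.
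\end{example}

Every finite group acts on a finite contractible complex with solvable stabilizers \cite[Theorem~4]{O2}. By Theorem~\ref{t:main}, a finite subgroup of $\PGL_n(k)$ has such an action in dimension at most $n+5$. The second example shows that, in this form, the theorem is sharp up to an additive constant for a family of symplectic groups as well.

\begin{example}\label{ex:sp}
Let $G=\PSp_{2r}(7)$, and let $X$ be a finite contractible $G$-complex with solvable stabilizers. We claim that $\dim X\ge2r$.

The group $\PSL_2(7)\cong\SL_3(2)$ is generated by the three elementary matrices in positions $(1,2)$, $(2,3)$ and $(3,1)$, and any two of them generate a $2$-group. Taking preimages, we get three $2$-subgroups that generate $\SL_2(7)$, any two of which generate a $2$-group. Choose such a triple in each factor of the subgroup $\SL_2(7)^r$ of $\Sp_{2r}(7)$, and let $\mathcal Q$ consist of the images in $G$ of these $3r$ subgroups.

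A subfamily that omits a member of each triple generates a $2$-group. Any other subfamily generates a non-solvable group, and so has no common fixed point. The complex $\mathcal N$ of Lemma~\ref{l:lower} is therefore a join of $r$ circles, which is a sphere of dimension $2r-1$. The claim follows.

Thus the least dimension of a finite contractible $G$-complex with solvable stabilizers lies between $2r$ and $2r+5$. Any bound $d(G)<2r$ for these groups would have to come from an action with non-solvable stabilizers.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aschbacher and Y.~Segev, \emph{A fixed point theorem for groups acting on finite $2$-dimensional acyclic simplicial complexes}, Proc. London Math. Soc. (3) \textbf{67} (1993), 329--354.

\bibitem{Bouc} S.~Bouc, \emph{Homologie de certains ensembles ordonn\'es}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 49--52.

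\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{FR} E.~E. Floyd and R.~W. Richardson, \emph{An action of a finite group on an $n$-cell without stationary points}, Bull. Amer. Math. Soc. \textbf{65} (1959), 73--76.

\bibitem{Howlett} R.~B. Howlett, \emph{On the degrees of Steinberg characters of Chevalley groups}, Math. Z. \textbf{135} (1974), 125--135.

\bibitem{Isaacs} I.~M. Isaacs, \emph{The number of generators of a linear $p$-group}, Canad. J. Math. \textbf{24} (1972), 851--858.

\bibitem{KL} P.~B. Kleidman and M.~W. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{Leary} I.~J. Leary, \emph{On finite subgroups of groups of type VF}, Geom. Topol. \textbf{9} (2005), 1953--1976.

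\bibitem{LP} I.~J. Leary and N.~Petrosyan, \emph{On dimensions of groups with cocompact classifying spaces for proper actions}, arXiv:1504.02704.

\bibitem{O1} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

\bibitem{O2} R.~Oliver, \emph{Smooth compact Lie group actions on disks}, Math. Z. \textbf{149} (1976), 79--96.

\bibitem{OS} B.~Oliver and Y.~Segev, \emph{Fixed point free actions on $\mathbf Z$-acyclic $2$-complexes}, Acta Math. \textbf{189} (2002), 203--285.

\bibitem{PSC} I.~Sadofschi Costa, \emph{Group actions on contractible $2$-complexes I}, arXiv:2102.11458; K.~I. Piterman and I.~Sadofschi Costa, \emph{Group actions on contractible $2$-complexes II}, arXiv:2102.11459.

\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

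\bibitem{Segev} Y.~Segev, \emph{Group actions on finite acyclic simplicial complexes}, Israel J. Math. \textbf{82} (1993), 381--394.

\bibitem{Seitz} G.~M. Seitz, \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. (2) \textbf{97} (1973), 27--56.

\bibitem{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{Winges} C.~Winges, \emph{On the transfer reducibility of certain Farrell--Hsiang groups}, Algebr. Geom. Topol. \textbf{15} (2015), 2919--2946.

\end{thebibliography}
\end{document}
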